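\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Determining the expressive power of sigmoid quantum perceptron networks on quantum data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sigmoid quantum perceptrons (SQPs) bring classical activation functions to quantum neural networks. On quantum data, however, small SQP networks have been observed to fail where networks of ordinary two-qubit gates succeed. Here we determine when this failure occurs and what it costs to remove it. If $m$ perceptrons act on the $n$ output neurons of a feedforward network, the optimal entanglement fidelity with any target unitary is exactly $\min\{1,2^m/4^n\}$, with no restriction on the hidden layers. With the usual one perceptron per neuron, a network therefore does no better than a measurement followed by a state preparation. With two perceptrons per neuron and interleaved single-qubit gates, one hidden layer suffices to approximate every $n$-qubit channel. For Kraus rank $r$ the network has $O(2^n\sqrt r)$ neurons and perceptrons, independently of the accuracy, and we prove that this size is optimal. For unitaries, $\Theta(2^n)$ perceptrons thus do the work of $\Theta(4^n)$ two-qubit gates.
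\end{abstract}

\maketitle

\section*{Introduction}

The universal approximation theorem (UAT) guarantees that one hidden layer of sigmoid neurons can approximate any continuous function on a cube \cite{Cybenko}. The sigmoid quantum perceptron (SQP) was designed to carry this guarantee over to quantum neural networks (QNNs) \cite{Cao,Torrontegui}, and has been demonstrated with superconducting qubits \cite{Pechal}. It rotates a target qubit through an angle that depends nonlinearly on a weighted sum of control qubits. The UAT obtained in this way concerns functions of commuting observables of the input. It is silent about tasks in which both input and output are quantum states.

Wilkinson and Hartmann \cite{Wilkinson} studied such tasks numerically. They found SQP networks to be less expressive than a hardware efficient ansatz and than the dissipative network of Beer \emph{et al.} \cite{Beer}, which they call the Hannover network. When trained on a two-qubit unitary, the Hannover network reached a fidelity above $0.99$, while the SQP network barely improved. They concluded that the UAT is a poor guide to the design of QNNs, and left the behaviour of large SQP networks open.

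A partial explanation already appears in Ref.~\cite{Beer}: a layer of perceptrons that are all controlled in the same basis acts as a measure-and-prepare channel. This argument stops working once the controls may be rotated between perceptrons, and SQPs together with single-qubit gates are a universal gate set \cite{Wilkinson}. It has therefore been unclear whether the fault lies with the gate, with the architecture or with the size of the network.

Here we settle this question with three results. Throughout, $n$ is the number of input qubits and of output qubits, and $d=2^n$.

First, we find the exact optimal fidelity for unitary learning as a function of the number of perceptrons acting on the output (Theorem~\ref{thm:limit}). With one perceptron per output neuron, the average fidelity cannot exceed $2/(d+1)$. Neither width, depth, skip connections nor interleaved rotations can change this.

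Second, two perceptrons per neuron are enough. We prove a single-hidden-layer UAT for all quantum channels, using $O(d\sqrt r)$ neurons and perceptrons for Kraus rank $r$ (Theorem~\ref{thm:uat}).

Third, this size is optimal. We also find the optimal trade-off between qubits and perceptrons, and show that for unitaries the size remains optimal up to a factor $O(\sqrt n)$ when only a fixed fidelity is required (Theorems~\ref{thm:lower} and \ref{thm:random}).

Channel universality is known for dissipative QNNs whose perceptrons are arbitrary isometries \cite{Sutter}. For SQPs, the best bound we know of comes from using each perceptron as a CNOT in a standard decomposition \cite{Shende,Iten}, which takes of order $rd^2$ gates. Our bound is the square root of this. Recent work on unitary synthesis optimises other resources: depth \cite{Nehoran}, space-depth volume \cite{Sun}, or the $T$ count and its trade-off with width \cite{Tan,OptimalT}. A $T$ count leaves out entangling Clifford gates, whereas we count every entangling gate.

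Our construction combines several known ideas. These are Householder decompositions \cite{Ivanov,Malvetti}, Gray-code orderings \cite{Vartiainen}, one-hot encodings \cite{Strelchuk,Nehoran,Sun}, and the preparation of one-hot superpositions from product states by amplitude amplification \cite{Joshi,Gretta}. The new step is to use them to place a whole column of the target, or a block of a column, with a constant number of perceptrons.

Section~\ref{sec:model} defines the networks. Section~\ref{sec:limit} derives the limit on unitary learning, Section~\ref{sec:uat} constructs the universal network, and Section~\ref{sec:size} gives the lower bounds on its size. Two longer derivations are placed in the appendices.

\section{Quantum neural networks}\label{sec:model}

\subsection{Sigmoid quantum perceptrons}

An SQP with weights $w_j$ and bias $b$ is the gate
\begin{equation}\label{eq:sqp}
P=\sum_x\proj{x}\otimes R_y(\theta(a_x)),\qquad a_x=\sum_jw_jx_j-b,
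\end{equation}
where $x$ runs over the bit strings of the controls and $R_y(\theta)=e^{-i\theta Y/2}$ acts on the target. The angle is fixed by $\sin^2(\theta(a)/2)=f(a)$. We take the activation of Refs.~\cite{Torrontegui,Wilkinson},
\begin{equation}\label{eq:f}
f(a)=\frac12\Big(1+\frac{a}{\sqrt{1+a^2}}\Big),\qquad \theta(a)=\frac\pi2+\arctan a.
\end{equation}
The two conventions for the gate in Ref.~\cite{Wilkinson} differ from Eq.~\eqref{eq:sqp} only by $Z$ gates on the target. We say that a perceptron \emph{reads} its controls and \emph{writes} its target.

\subsection{Circuits and feedforward networks}

An \emph{SQP circuit} acts on $Q$ qubits. Of these, $n$ hold the input and the others start in $\ket0$. The circuit consists of $G$ perceptrons, with arbitrary single-qubit gates before, between and after them. At the end $n$ designated output qubits are kept and the rest are traced out. Its \emph{size} is $\max\{Q,G\}$.

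A \emph{feedforward network} is an SQP circuit whose qubits, or neurons, are divided into at least two layers. The first layer is the input, and the outputs belong to the last. Each perceptron reads only layers earlier than the one it writes. In particular, output neurons are never read. The networks simulated in Ref.~\cite{Wilkinson} are of this kind, with each neuron after the input layer written once.

\subsection{Learning from quantum data}

Let $\ket\Phi$ be a maximally entangled state of the input and a $d$-dimensional reference $R$, and let $\ket{\Phi_U}=(I\otimes U)\ket\Phi$. A circuit implementing the channel $\Lambda$ has entanglement fidelity
\begin{equation}
F_e=\bra{\Phi_U}(\mathrm{id}\otimes\Lambda)(\proj\Phi)\ket{\Phi_U}
\end{equation}
with the target unitary $U$. The objective used in Refs.~\cite{Beer,Wilkinson}, averaged over Haar-random test states, is \cite{Horodecki}
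\begin{equation}\label{eq:avg}
\bar F=\frac{dF_e+1}{d+1}.
\end{equation}

A general target is a channel, whose Kraus rank $r$ is the least number of Kraus operators it needs. Here $1\le r\le d^2$, and $r=1$ corresponds to a unitary. A family of circuits is \emph{universal for rank $r$} if it approximates every channel of Kraus rank at most $r$ arbitrarily well in the diamond norm. We write $\log$ for the logarithm to base two.

\section{The limit on unitary learning}\label{sec:limit}

A perceptron may have any number of controls, but it rotates its target about a single axis. This restricts how much it can transmit.

\begin{theorem}\label{thm:limit}
Fix an $n$-qubit unitary $U$ and an integer $m\ge0$. Over all feedforward networks in which at most $m$ perceptrons write to output neurons,
\begin{equation}
\sup F_e=\min\{1,\,2^m/d^2\}.
\end{equation}
\end{theorem}

The upper bound follows from a statement about arbitrary cuts. Its proof uses the pinching inequality \cite{Hayashi}, and is a one-shot counterpart of the fact that teleportation needs two bits per qubit \cite{Bennett}.

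\begin{lemma}\label{lem:cut}
Split the qubits into a set $A$ containing the inputs and a set $B$ containing the outputs. Suppose that $m$ perceptrons have all their controls in $A$ and their target in $B$, and that every other operation is a channel on $A$ alone or on $B$ alone. Then $F_e\le2^m/d^2$.
\end{lemma}

\begin{proof}
Run the circuit on half of $\ket\Phi$. We claim that after $j$ of the $m$ crossing perceptrons,
\begin{equation}\label{eq:inv}
\rho_{RB}\le2^j\,\frac{I_R}{d}\otimes\sigma_B
\end{equation}
for some density matrix $\sigma_B$. Initially this holds with equality. A channel on $A$ does not change $\rho_{RB}$, and a channel on $B$ preserves the form of the inequality.

A crossing perceptron can be written as
\begin{equation}
P=\sum_\pm W_\pm\otimes\Pi_\pm,\qquad W_\pm=\sum_xe^{\mp i\theta(a_x)/2}\proj x,
\end{equation}
where $\Pi_\pm=(I\pm Y)/2$ acts on the target. Let $\rho'_{RB}$ be the state after the gate. Each $W_\pm$ is a unitary on $A$, which is traced out, so
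$\Pi_\pm\rho'_{RB}\Pi_\pm=\Pi_\pm\rho_{RB}\Pi_\pm$.
Every operator $\rho$ satisfies $2\sum_\pm\Pi_\pm\rho\,\Pi_\pm=\rho+Y\rho Y$. Hence
\begin{align}
\rho'_{RB}&\le\rho'_{RB}+Y\rho'_{RB}Y=\rho_{RB}+Y\rho_{RB}Y\nonumber\\
&\le2^{j+1}\,\frac{I_R}{d}\otimes\frac{\sigma_B+Y\sigma_BY}{2},
\end{align}
which proves the claim.

Now set $j=m$ and trace out the part of $B$ that is not output. The lemma follows because $\bra{\Phi_U}I\otimes\sigma\ket{\Phi_U}=1/d$ for every density matrix $\sigma$.
\end{proof}

Taking $B$ to be the set of output neurons gives the upper bound in Theorem~\ref{thm:limit}. We show in Section~\ref{sec:assemble} that it is tight.

With one perceptron per neuron we have $m=n$, and Eq.~\eqref{eq:avg} gives $\bar F\le2/(d+1)$. This is the value obtained by measuring the input in a basis $\{\ket x\}$ and preparing $U\ket x$. It could not be exceeded even if the hidden layers were replaced by an arbitrary quantum computer. For the two-qubit task of Ref.~\cite{Wilkinson} the ceiling is $2/5$. It rises to $3/5$ for $m=3$, and to $1$ for $m=4$.

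If only adjacent layers are connected, Lemma~\ref{lem:cut} applies between any two of them. Every layer after the input must then be written at least $2n$ times in total before $F_e$ can exceed $1/2$.

These networks need not be measure-and-prepare. In the limit of large weights, one perceptron can copy a qubit $\ket\psi$, in the computational basis, onto a fresh neuron. Apply a Hadamard gate to the original and copy it again onto a second neuron. The two neurons are then in an equal mixture of the states $Z^s\ket\psi\otimes\ket s$ with $s\in\{0,1\}$, from which $\ket\psi$ can be recovered. Theorem~\ref{thm:limit} therefore covers cases that the argument of Ref.~\cite{Beer} does not.

\section{Universal approximation of quantum channels}\label{sec:uat}

We now show that the obstruction disappears when each neuron may be written twice.

\begin{theorem}\label{thm:uat}
Let $r\le d^2$ and $M$ be powers of two with $2\le M\le rd$, and put
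\begin{equation}
K=8rd^2/M+3M.
\end{equation}
There is a three-layer feedforward network that is universal for rank $r$. Its hidden layer has $n+\log r+M$ neurons. Its last layer holds the $n$ outputs and at most $K$ auxiliary neurons, which are discarded. It has at most $2K+4n$ perceptrons, connects only adjacent layers, and writes each neuron at most twice.

If a neuron may be written repeatedly, one auxiliary neuron suffices, with the same number of perceptrons.
\end{theorem}

\subsection{Saturated perceptrons}\label{sec:gadgets}

A threshold function $\tau(x)$ equals $1$ if $\sum_jc_jx_j\ge c_0$ and $0$ otherwise, where the $c_j$ are integers. Choose
$a_x=\lambda(2\sum_jc_jx_j-2c_0+1)$ with $\lambda>0$. Then $|a_x|\ge\lambda$, so by Eq.~\eqref{eq:f} the angle is within $1/\lambda$ of $\pi\tau(x)$. The perceptron therefore differs by at most $1/(2\lambda)$ in operator norm from
\begin{equation}
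T_\tau=\sum_x\proj x\otimes(-iY)^{\tau(x)}.
\end{equation}
It is enough to give an exact construction from the gates $T_\tau$. Replacing $G$ of them by true perceptrons changes the channel by at most $G/\lambda$ in diamond norm, and $\lambda$ can be as large as we please.

Two writes to a fresh neuron can be used in two ways.

\emph{State transfer.} Let the source be in the state $\ket\psi$ and the target in $\ket0$. Apply $T_\tau$ with $\tau$ equal to the source bit, followed by a Hadamard gate on the source. Since $-iY\ket0=\ket1$, the result is
\begin{equation}
\frac1{\sqrt2}\sum_{s=0,1}\ket s\otimes Z^s\ket\psi.
\end{equation}
Now apply $T_\tau$ again, conjugated by a single-qubit gate on the target that takes $Y$ to $Z$. This applies $(-iZ)^s$ and leaves $2^{-1/2}(\ket0-i\ket1)\otimes\ket\psi$. The state has been moved to the target, as in one-bit teleportation \cite{Zhou}.

\emph{Threshold phases.} Take an auxiliary neuron in $\ket0$. Apply $T_\tau$, then $\mathrm{diag}(1,-e^{i\phi})$ to that neuron, and then $T_\tau$ again. Since $-iY\ket1=-\ket0$, the neuron returns to $\ket0$ and the controls undergo
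\begin{equation}
\ket x\mapsto e^{i\phi\tau(x)}\ket x.
\end{equation}
We call this gate a threshold phase. Together with single-qubit gates, one threshold phase implements either of the following.
\begin{enumerate}
\item[(a)] The gate $\exp(i\phi\proj p)$, for a product state $\ket p$ of any subset of the qubits. Rotate $\ket p$ to $\ket{1\cdots1}$, take $\tau$ to be the AND of these qubits, and rotate back.
\item[(b)] A flip of a qubit $y$ conditioned on a threshold function $\tau(x)$ of other qubits. This is $(-1)^{y\tau(x)}$ conjugated by a Hadamard gate on $y$. The product $y\tau(x)$ is the threshold function $\sum_jc_jx_j+Cy\ge c_0+C$ for a large integer $C$.
\end{enumerate}
The hidden neurons are only read in these gates. The computation takes place through the back-action of the perceptrons on their controls.

\subsection{Rank-one gates on a one-hot register}

Let $M=2^\mu$. For $0\le k<M$, let $\ket{e_k}$ be the $M$-qubit basis state whose only $1$ is in position $k$. The encoding
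\begin{equation}\label{eq:enc}
\ket k\ket{0^M}\mapsto\ket{0^\mu}\ket{e_k}
\end{equation}
takes $M+\mu$ gates of type (b). First, for each $k$, flip one-hot qubit $k$ if the binary register equals $k$. Then, for each $j$, flip binary digit $j$ if some one-hot qubit $k$ with $k_j=1$ is excited. Decoding has the same cost.

For a unit vector $v\in\mathbb C^M$ write $\ket{\hat v}=\sum_kv_k\ket{e_k}$. The next lemma shows that all $M$ amplitudes can be handled at a cost independent of $M$. The preparation step in its proof follows Refs.~\cite{Joshi,Gretta}.

\begin{lemma}\label{lem:rankone}
Let $\ket\alpha$ be a computational basis state of a further, possibly empty, register. For every unit vector $v$ and every $\phi$, the gate $\exp(i\phi\proj\alpha\otimes\proj{\hat v})$ is a product of seven threshold phases and single-qubit gates.
\end{lemma}

\begin{proof}
Let $\Pi$ project onto the strings of Hamming weight one, and consider
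\begin{equation}
\ket p=\bigotimes_k\frac{\ket0+tv_k\ket1}{\sqrt{1+t^2|v_k|^2}},\qquad t\ge0.
\end{equation}
Then $\Pi\ket p=\sqrt{q(t)}\,\ket{\hat v}$, where
\begin{equation}
q(t)=\frac{t^2}{\prod_k(1+t^2|v_k|^2)}\ge t^2e^{-t^2}.
\end{equation}
Since $q(0)=0$ and $q(1)\ge1/e$, we can choose $t$ with $q(t)=1/4$. For this choice $(I-2\Pi)\ket p=\ket p-\ket{\hat v}$ and $\langle p|\hat v\rangle=1/2$. The unitary
\begin{equation}
S=(I-2\proj p)(I-2\Pi)
\end{equation}
therefore satisfies $S\ket p=-\ket{\hat v}$, and so
\begin{equation}\label{eq:conj}
e^{i\phi\proj\alpha\otimes\proj{\hat v}}=S\,e^{i\phi\proj\alpha\otimes\proj p}\,S^\dagger.
\end{equation}
The middle factor and $I-2\proj p$ are of type (a). The reflection $I-2\Pi$ is the product of two threshold phases with $\phi=\pi$, for Hamming weight at least one and at least two. The total is $3+1+3$.
\end{proof}

For a unitary target this already gives the result. By the spectral theorem, $U$ is a product of $d$ gates $\exp(i\phi_j\proj{v_j})$. Taking $M=d$, it costs $7d$ threshold phases between encoding and decoding.

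\subsection{Assembling the network}\label{sec:assemble}

A channel of Kraus rank at most $r$ has a Stinespring isometry $V:\mathbb C^d\to\mathbb C^r\otimes\mathbb C^d$. Use $n+\log r$ data qubits, with the environment first. Split each of their basis strings into a \emph{label} $\alpha$ and an \emph{index} $k$, the index being the last $\mu$ bits. There are $L=rd/M$ labels.

Consider gates $\exp(i\phi\proj\xi)$ of two kinds. In type I, $\ket\xi=\ket\alpha\otimes\ket v$ has a definite label. In type II, $\ket\xi$ lies in the span of $\ket{\alpha,k}$ and $\ket{\alpha',k}$, where $\alpha$ and $\alpha'$ differ in one bit.

\begin{lemma}\label{lem:qr}
There is a product of at most $dL$ gates of type I and at most $dL$ gates of type II that maps $\ket{0^{\log r}}\ket\psi$ to $V\ket\psi$ for every $\ket\psi$. The sequence of gate types does not depend on $V$.
\end{lemma}

This is a block Householder elimination, which we carry out in Appendix~\ref{app:qr}.

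\begin{proof}[Proof of Theorem~\ref{thm:uat}]
The hidden layer consists of the data qubits and an $M$-qubit one-hot register. The network proceeds as follows.
\begin{enumerate}
\item Transfer the input to the last $n$ data qubits.
\item Encode the index by Eq.~\eqref{eq:enc}.
\item Apply the encoded gates of Lemma~\ref{lem:qr}.
\item Decode the index.
\item Transfer the last $n$ data qubits to the outputs.
\end{enumerate}
Tracing out all other neurons gives the target channel.

In step 3, a gate of type I costs seven threshold phases by Lemma~\ref{lem:rankone}. For a gate of type II the encoded vector $\ket\xi$ is a product state, so the cost is one. Since $2\mu\le M$, steps 2 to 4 use at most
\begin{equation}
8dL+2(M+\mu)\le K
\end{equation}
threshold phases. Each of these writes twice to its own auxiliary neuron and reads only the hidden layer. Steps 1 and 5 add $4n$ perceptrons and write each of their targets twice.

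In the exact construction every auxiliary neuron returns to $\ket0$. A single one can therefore be reused, and the error bound $G/\lambda$ still holds.
\end{proof}

The layout and the weights of this network do not depend on the target channel, which enters only through the single-qubit gates. The shape of the sigmoid is also immaterial, since only its limits at $\pm\infty$ are needed.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:limit}]
We may assume $m\le2n$. Take the network above for the target $U$, and write $m=\sum_{i=1}^nm_i$ with $m_i\in\{0,1,2\}$. In step 5, keep only the first $m_i$ writes to output $i$, omitting the single-qubit gates that belong to the dropped writes.

The transfer of qubit $i$ then becomes a constant channel, complete dephasing or the identity, for $m_i=0,1,2$ respectively. Its entanglement fidelity with the identity is $2^{m_i}/4$. The whole network applies $U$ followed by the tensor product of these channels. Its fidelity therefore tends to $\prod_i2^{m_i}/4=2^m/d^2$ as $\lambda\to\infty$.
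\end{proof}

\section{Quantifying the size of a universal network}\label{sec:size}

The bounds in this section hold for all SQP circuits, feedforward or not, with no restriction on the weights.

\subsection{Dimension of the model}

Parameter counting is a standard route to gate lower bounds \cite{Shende,Iten}. Here it must allow for limits in which the weights diverge, as they do in our own construction.

\begin{theorem}\label{thm:lower}
If the SQP circuits with at most $Q$ qubits and $G$ perceptrons are universal for rank $r$, then
\begin{equation}\label{eq:lower}
4Q(G+1)\ge2rd^2-r^2-d^2\ge rd^2/2.
\end{equation}
\end{theorem}

\begin{proof}
There are finitely many choices for the numbers of qubits and gates, the targets and the outputs. For each choice, a circuit is specified by at most $G+1$ layers of gates from $SU(2)^Q$, and by at most $Q$ real numbers per perceptron. The parameter space thus has dimension at most $4Q(G+1)$.

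By Eq.~\eqref{eq:f}, the Choi matrix of the circuit is a semialgebraic function of these parameters. The dimension of a semialgebraic set does not increase under a semialgebraic map, and is unchanged by taking the closure. A finite union has the largest dimension among its parts \cite[Sec.~2.8]{Bochnak}. The closure of the set of implementable channels therefore has dimension at most $4Q(G+1)$.

The isometries $\mathbb C^d\to\mathbb C^{rd}$ form a manifold of dimension $2rd^2-d^2$. Those with linearly independent Kraus operators form an open subset. It is nonempty, since it contains the uniform mixture of any $r$ distinct Pauli strings. Two such isometries give the same channel exactly when they are related by the free action of $U(r)$ on the environment. The channels of rank $r$ thus have dimension $2rd^2-d^2-r^2$, which gives the first inequality.

For the second, note that $\frac32rd^2-r^2-d^2$ is concave in $r$ and nonnegative at $r=1$ and $r=d^2$.
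\end{proof}

\begin{corollary}\label{cor:main}
Let $r\le d^2$ be a power of two.
\begin{enumerate}
\item[(i)] The least size $s$ of a family of SQP circuits that is universal for rank $r$ satisfies
\begin{equation}
\tfrac14\,d\sqrt r\le s\le24\,d\sqrt r.
\end{equation}
The upper bound is met by a network with one hidden layer that writes each neuron at most twice.
\item[(ii)] For $12n\le Q\le d\sqrt r$, the least number $G$ of perceptrons needed for universality on $Q$ qubits satisfies
\begin{equation}
\frac{rd^2}{24\,Q}\le G\le\frac{96\,rd^2}{Q}.
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Equation~\eqref{eq:lower} gives $8s^2\ge4s(s+1)\ge rd^2/2$. For the upper bound, let $M$ be whichever of $d\sqrt r$ and $d\sqrt{2r}$ is a power of two. Then $K\le11d\sqrt r$. Using $n\le d/2$ and $\log r\le2n$, Theorem~\ref{thm:uat} gives at most $24d\sqrt r$ perceptrons and at most $15d\sqrt r$ neurons.

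(ii) Equation~\eqref{eq:lower} gives $G\ge rd^2/(8Q)-1$, and the lower bound follows since $rd^2/Q\ge Q\ge12$. For the upper bound, let $M$ be the power of two in $(Q/4,Q/2]$ and use one auxiliary neuron. The number of qubits is $3n+\log r+1+M\le Q$. Since $M\le d\sqrt r$, the number of perceptrons is at most $16rd^2/M+6M+4n\le24rd^2/M$.
\end{proof}

Other values of $r$ can be rounded up to a power of two, which changes only the constants. In particular, the optimal size is $\Theta(2^n)$ for unitaries and $\Theta(4^n)$ for all channels.

A circuit of $g$ two-qubit gates has $O(g+n)$ relevant parameters. By the same dimension argument, a hardware efficient ansatz or a Hannover network built from such gates needs $g=\Omega(rd^2)$ to be universal, at any width. SQP networks thus need quadratically fewer multi-qubit gates. They achieve this with $O(rd^2)$ parameters, which is the least possible order.

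\subsection{Random targets at fixed fidelity}

Theorem~\ref{thm:lower} concerns arbitrarily accurate approximation. One might hope that a rough fit is far cheaper, especially with unbounded weights. For almost all unitaries it is not.

\begin{theorem}\label{thm:random}
There is an absolute constant $C$ with the following property. Fix $Q\ge n$ and $G\ge1$, and let $U$ be Haar random. With probability at least $1-e^{-QG}$, every SQP circuit with $Q$ qubits and $G$ perceptrons has
\begin{equation}
F_e\le C\,\frac{QG\ln(QGd)}{d^2}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:random}. If $QG\le d^2$, the logarithm is $O(n)$. Any fixed positive fidelity therefore requires $QG=\Omega(4^n/n)$, and hence size $\Omega(2^n/\sqrt n)$.

\section{Conclusion}

The failure of SQP networks at unitary learning comes from the rule that each neuron receives one perceptron. Under that rule the optimal average fidelity is exactly $2/(2^n+1)$, so the gap observed in Ref.~\cite{Wilkinson} persists for networks of every size and for every training method.

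The gate itself is not at fault. With two writes per neuron and rotations between reads, one hidden layer approximates every quantum channel at the optimal size $\Theta(2^n\sqrt r)$. Both changes are needed: the first by Theorem~\ref{thm:limit}, and the second by the observation of Ref.~\cite{Beer}. The saving over two-qubit gates comes from the large fan-in of the perceptron rather than from the shape of its activation.

These results concern what a network can represent. They do not address trainability, or the benchmarks on classical data in Ref.~\cite{Wilkinson}. The saving is in the number of multi-qubit gates, while the numbers of couplings and single-qubit gates remain of order $r4^n$. Our weights also grow in inverse proportion to the error. Three questions remain open: whether the factor $\sqrt n$ at fixed fidelity can be removed, whether the trade-off in Corollary~\ref{cor:main} continues beyond $Q=d\sqrt r$, and whether the optimal size can be reached by training only the weights.

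\appendix

\section{Decomposition of an isometry}\label{app:qr}

Here we prove Lemma~\ref{lem:qr}. We use the following fact. If $u\ne u'$ are vectors of equal norm and $\xi=(u-u')/\|u-u'\|$, then $\exp(i\phi\proj\xi)$ maps $u$ to $u'$ for some $\phi$. Indeed, $u$ and $u'$ have the same component orthogonal to $\xi$, so their components along $\xi$ have equal modulus. If $u=u'$ we take $\phi=0$.

List the labels as $\alpha_1,\dots,\alpha_L$ in reflected Gray-code order, starting from the zero string. Consecutive labels differ in one bit, and the first $2^j$ labels are those that vanish outside their last $j$ bits. Order the states $\ket{\alpha_j,k}$ first by $j$ and then by $k$, and call them $b_1,\dots,b_{rd}$. Then $b_1,\dots,b_d$ are exactly the basis states whose environment bits are zero, both for $M\le d$ and for $M>d$. We regard $V$ as defined on their span.

We construct a product $W$ of gates with $WVb_c=b_c$ for $c=1,\dots,d$, treating one column at a time. Suppose that this holds for all $c'<c$, and write $b_c=\ket{\alpha_h,k}$. The current vector $u=WVb_c$ is a unit vector orthogonal to $b_1,\dots,b_{c-1}$. For $j=L,L-1,\dots,h+1$, apply two gates, updating $u$ each time.
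\begin{enumerate}
\item A gate of type I maps the part of $u$ with label $\alpha_j$ to a multiple of $\ket{\alpha_j,k}$.
\item A gate of type II maps the part of $u$ in the span of $\ket{\alpha_j,k}$ and $\ket{\alpha_{j-1},k}$ to a multiple of $\ket{\alpha_{j-1},k}$.
\end{enumerate}
After this pair, $u$ has no component with label $\alpha_j$. At the end of the loop, $u$ has label $\alpha_h$ and is supported on indices at least $k$. One further gate of type I maps it to $b_c$.

Every vector $\xi$ used for this column lies in the span of $b_c,\dots,b_{rd}$, so the earlier columns are unaffected. Each column takes at most $L$ gates of each type, in an order that depends only on $c$. Finally $W^\dagger b_c=Vb_c$, and $W^\dagger$ consists of the same gates in reverse order with $\phi\to-\phi$. This proves the lemma.

\section{Derivation of the bound for random targets}\label{app:random}

We use two published results.

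\emph{Haussler's packing bound} \cite[Cor.~3]{Haussler}. Let a class of $[0,1]$-valued functions have pseudo-dimension at most $D$, and let $0<\eta\le1$. For every probability measure $\nu$, the class has an $\eta$-net in $L^1(\nu)$, drawn from the class, with at most $e(D+1)(2e/\eta)^D$ elements. Composing a fixed nondecreasing function with the members of a $D$-dimensional vector space of functions gives a class of pseudo-dimension at most $D$ \cite[Ch.~11]{Anthony}.

\emph{Concentration on the unitary group} \cite[Cor.~17]{Meckes}. If $h:U(d)\to\mathbb R$ is $\kappa$-Lipschitz in the Hilbert--Schmidt norm and $U$ is Haar random, then
\begin{equation}\label{eq:conc}
\Pr[h(U)\ge\mathbb Eh+t]\le e^{-dt^2/(12\kappa^2)}.
\end{equation}

We first cover the states that a circuit can produce from $\ket\Phi\ket{0\cdots0}$. The circuit has $2G+1$ steps, which alternate between layers of single-qubit gates and perceptrons. Put $\delta=1/[(2G+1)d]$. Fix a unit vector $\psi$ of the reference and the $Q$ qubits, and consider the vectors reachable from it in one step.

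For a single-qubit layer we may discard global phases. The group $SU(2)$ with the operator norm is isometric to the unit sphere in $\mathbb R^4$, so it has a $(\delta/Q)$-net of at most $(3Q/\delta)^4$ points. The reachable vectors therefore have a $\delta$-net of at most $(3Q/\delta)^{4Q}$ unit vectors.

For a perceptron, fix one of the $Q$ possible targets. Let $\nu$ be the distribution of the other $Q-1$ qubits when $\psi$ is measured in the computational basis. Associate with a perceptron $P$ the function $g(x)=\theta(a_x)/\pi\in[0,1]$. Since $\|R_y(\theta)-R_y(\theta')\|\le|\theta-\theta'|/2$,
\begin{equation}
\|(P-P')\psi\|^2\le\frac{\pi^2}{4}\,\mathbb E_\nu(g-g')^2\le3\,\mathbb E_\nu|g-g'|.
\end{equation}
The functions $a_x$ form a vector space of dimension $Q$, and $\theta$ is increasing. Haussler's bound with $\eta=\delta^2/3$ thus gives a $\delta$-net of at most $Qe(Q+1)(6e/\delta^2)^Q$ unit vectors, including the choice of target. This count does not depend on $\psi$ or on the magnitude of the weights.

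Apply these coverings successively, each time to every point of the previous net. As the gates are unitary, the errors add. Every final state is then within $(2G+1)\delta=1/d$ of a net point. There are at most $Q^Q$ ordered choices of output qubits. The number $\mathcal N$ of pairs consisting of a net point and a choice of outputs therefore satisfies
\begin{equation}\label{eq:N}
\ln\mathcal N\le C_1QG\ln(QGd)
\end{equation}
for an absolute constant $C_1$.

For a unit vector $\psi$ and a choice of outputs, define
\begin{equation}
h_\psi(U)=\big\|(\bra{\Phi_U}\otimes I)\psi\big\|,
\end{equation}
where $\bra{\Phi_U}$ acts on the reference and the outputs. If $\psi$ is the final state of a circuit, then $h_\psi(U)^2=F_e$. This function is $1$-Lipschitz in $\psi$. It is $d^{-1/2}$-Lipschitz in $U$, because $\|\Phi_U-\Phi_{U'}\|=d^{-1/2}\|U-U'\|_{\rm HS}$. Moreover $\mathbb E\proj{\Phi_U}=I/d^2$, so $\mathbb Eh_\psi\le1/d$.

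Choose $t^2=12(\ln\mathcal N+QG)/d^2$. By Eq.~\eqref{eq:conc} and a union bound, with probability at least $1-e^{-QG}$ all $\mathcal N$ pairs satisfy $h_\psi(U)\le1/d+t$. On this event every circuit has $\sqrt{F_e}\le2/d+t$. Squaring and using Eq.~\eqref{eq:N} proves Theorem~\ref{thm:random}.

\end{document}
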